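\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\renewcommand\k{\mathfrak k}
\renewcommand\t{\mathfrak t}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\SU{\operatorname{\mathbf{SU}}}
\newcommand\inv{^{-1}}
\newcommand\impl{_{\mathrm{impl}}}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Reconstruction from the Imploded Cross-Section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether a Hamiltonian $K$-manifold is determined by its
imploded cross-section.  It is not: there is a twisting operation
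which changes the manifold and leaves the implosion as it was.  For
compact manifolds with transversal moment map, and for isomorphisms
which respect the natural smooth structure of the implosion, we prove
that twisting by the centre of $K$ is the only ambiguity.  For such
manifolds the implosion is therefore a complete invariant whenever the
first Betti number vanishes or the centre is trivial.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The space of highest-weight vectors of a representation of a compact
connected group $K$ is a module over a maximal torus $T$, and the
representation can be rebuilt from it.  Guillemin, Jeffrey and Sjamaar
\cite{gjs} found the classical counterpart of this space, the imploded
cross-section $M\impl$ of a Hamiltonian $K$-manifold $M$.  They showed
that the $T$-space $M\impl$ has the same symplectic quotients as $M$.
This leaves open whether $M$ itself can be rebuilt.  A dense open
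subset certainly can.  The difficulty is at the walls of the Weyl
chamber, where implosion collapses entire orbits of semisimple
subgroups.

We assume throughout that $K$ is semisimple and simply connected, with
centre $Z$, and that $M$ is compact and connected.  In Section
\ref{s;twist} we twist $M$ by a flat $Z$-bundle whose class lifts to
the coweight lattice.  We call the result a \emph{central twist}, and
show that its implosion is isomorphic to $M\impl$.  A variant gives
two projective threefolds with isomorphic implosions and different
Betti numbers.

The main result is a converse.  Call $M$ \emph{transversal} if, for
every face $\sigma$ of the chamber, the commutator subgroup of the
centralizer $K_\sigma$ acts locally freely on $\Phi\inv(\sigma)$.  For
$K=\SU(2)$ this says that $0$ is a regular value of the moment map.
The implosion of a transversal manifold is in general singular, but it
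has natural charts (Section \ref{s;charts}), so that one can speak of
smooth maps.

\begin{theorem}\label{t;main}
Let $M$ and $M'$ be compact connected transversal Hamiltonian
$K$-manifolds.  There is a smooth isomorphism of Hamiltonian
$T$-spaces $M\impl\to M'\impl$ if and only if $M'$ is equivariantly
symplectomorphic to a central twist of $M$.
\end{theorem}

\begin{corollary}
Up to isomorphism there are at most $\abs Z^{b_1(M)}$ such $M'$.  If
$b_1(M)=0$, or if $K$ is of type $G_2$, $F_4$ or $E_8$, then
$M'\cong M$.
\end{corollary}

The proof has two parts.  In Section \ref{s;walls} we attach to a map
of implosions one circle-valued function on each wall.  These
functions measure the failure of the map to come from an equivariant
map $M\to M'$, and they can be made arbitrarily close to $1$ by
twisting.  In Section \ref{s;straight} we deform the map until it does
come from a smooth equivariant map, with little change in the
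symplectic form.  Moser's argument finishes the proof in Section
\ref{s;proof}, where we also show that the twists cannot be omitted.

The closest earlier results concern multiplicity-free manifolds, whose
symplectic quotients are points.  These are determined by the moment
polytope and the principal isotropy group.  This is due to Delzant
\cite{delzant} for tori, to Woodward \cite{woodward} for transversal
actions, and to Knop \cite{knop} and Losev \cite{losev} in general.
Theorem \ref{t;main} starts from a much richer invariant, but it puts
no restriction on the dimension of the quotients.  The algebraic form
of the question, for affine varieties with a given algebra of
highest-weight vectors, is studied by Alexeev and Brion \cite{ab}.
The symplectic contraction of Hilgert, Manon and Martens \cite{hmm}
builds a $K$-space out of $M\impl$, which is however a singular
degeneration of $M$.  The ambiguity we find resembles the choice of
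framing in Gompf's symplectic sum \cite{gompf}.

Theorem \ref{t;main} is not a complete answer to the question.  It
does not cover non-transversal actions, where further twists appear
(Example \ref{e;betti}).  Nor do we know whether it holds for
isomorphisms which, as in \cite{gjs}, are only continuous across the
strata.

\section{Twisting}\label{s;twist}

We use the notation of \cite{gjs}.  The moment map satisfies
$d\Phi^\xi=\iota(\xi_M)\omega$.  The space $M\impl$ is obtained from
$\Phi\inv(\t^*_+)$ by dividing $\Phi\inv(\sigma)$ by
$[K_\sigma,K_\sigma]$ for each face $\sigma$.  An isomorphism of
Hamiltonian $T$-spaces is an equivariant homeomorphism which
intertwines the moment maps and takes strata symplectically onto
strata.  The simple roots and the fundamental weights, viewed as
integral linear forms on $\t$, are $\alpha_i$ and $\varpi_i$, where
$1\le i\le r$.

Let $\xi\in\t$, and let $a$ be an automorphism of the Hamiltonian
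$K$-manifold $M$ which acts on $M\impl$ in the same way as $\exp\xi$.
Let $\theta\colon M\to\R/\Z$ be smooth and invariant under $K$ and
$a$.  Put
$$
M(\theta,a)=\{\,(m,x)\in M\times\R\mid x\equiv\theta(m)\,\}
\big/(m,x)\sim(am,x+1).
$$
This is a compact Hamiltonian $K$-manifold, locally isomorphic to $M$.

\begin{proposition}\label{p;twist}
There is an isomorphism $G\colon M(\theta,a)\impl\to M\impl$.
\end{proposition}

\begin{proof}
The formula $R[m,x]=\exp(-x\xi)\cdot m$ defines a $T$-equivariant
homeomorphism of the implosions.  It preserves the moment map and is a
diffeomorphism on each stratum.  With $\psi=\Phi\impl^\xi$ we have
$R^*\omega=\omega+d\psi\wedge d\theta$ on each stratum.

Define a vector field $X$ on $M(\theta,a)$ by
$\iota(X)\omega=d\theta$.  It is $K$-invariant and annihilates $\Phi$
and $\theta$.  Hence $\psi X$ generates a $T$-equivariant flow
$\varphi_t$ on the implosion, which preserves the strata, the moment
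map and $\theta$.  The Lie derivative of $\omega$ along $\psi X$ is
$d\psi\wedge d\theta$.  This form is invariant under the flow, so
$\varphi_1^*\omega=\omega+d\psi\wedge d\theta$.  Take
$G=R\circ\varphi_1\inv$.
\end{proof}

Let $\xi_1,\dots,\xi_r$ be the basis of $\t$ dual to the simple roots.
Then $\exp\xi_i\in Z$, so we may take $\xi=\xi_i$ and $a=\exp\xi_i$.
The resulting manifold is connected, and has the same orbit space and
the same invariant smooth functions as $M$.  The operation can
therefore be repeated.

\begin{definition}
Let $\theta_1,\dots,\theta_r\colon M\to\R/\Z$ be smooth and
$K$-invariant.  The \emph{central twist} $M_\theta$ is the result of
twisting successively by the pairs $(\theta_i,\exp\xi_i)$.
\end{definition}

Equivalently, regard $\theta=(\theta_i)$ as a map $M\to T/Z$ and let
$\tilde M\to M$ be the pullback of the covering $T\to T/Z$.  Then
$M_\theta=\tilde M/Z$, where $Z$ acts simultaneously by deck
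transformations and as a subgroup of $K$.  Thus $M_\theta$ depends
only on the principal $Z$-bundle $\tilde M$.  There are at most
$\abs Z^{b_1(M)}$ possibilities for this bundle, which is why the
corollary follows from Theorem \ref{t;main}.

\begin{example}\label{e;betti}
Let $K=\SU(2)$ act diagonally on $S^2\times S^2$, the spheres having
equal area.  The principal cross-section consists of the pairs $(p,q)$
such that $p+q$ is on the positive vertical axis.  There the
interchange $a(p,q)=(q,p)$ agrees with the rotation through $\pi$
about this axis.  By continuity $a$ acts on the whole implosion as an
element of $T$.  Let $M=S^2\times S^2\times\R^2/\Z^2$ and let $\theta$
be the first coordinate on the torus.  Both $M$ and $M(\theta,a)$ are
projective threefolds, and their implosions are isomorphic.  Since $a$
exchanges the generators of $H^2(S^2\times S^2)$, their second Betti
numbers are $3$ and $2$.  So reconstruction fails as soon as the
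symplectic quotients have dimension two.
\end{example}

\section{Charts}\label{s;charts}

Let $E=\bigoplus_iV_i$ be the sum of the fundamental representations,
with unit highest-weight vectors $e_i$, and let $T$ act on $V_i$ by
the scalar of weight $-\varpi_i$.  For $\lambda\in\t^*_+$ put
$s(\lambda)=\sum_i(\lambda(\alpha_i^\vee)/\pi)^{1/2}e_i$.  Let
$$
Y=K\cdot\{\,(m,s(\Phi(m)))\mid m\in\Phi\inv(\t^*_+)\,\}
\subseteq M\times E.
$$
We need the following facts from \cite[\S\S4, 6]{gjs}.  The stabilizer
of $s(\lambda)$ is $[K_\sigma,K_\sigma]$ for $\lambda\in\sigma$.  The
quotient $Y/K$ is $T$-equivariantly homeomorphic to $M\impl$, and the
symplectic forms on the strata are induced by the product form on
$M\times E$.  The function $\mu_i=\Phi\impl(\alpha_i^\vee)$ is induced
by $\pi\abs{v_i}^2$, where $v_i$ is the $V_i$-component of $v\in E$.

From now on all Hamiltonian manifolds are transversal.  Then $K$ acts
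locally freely near $Y$.  A \emph{chart} for $M\impl$ is the
intersection of $Y$ with a slice for the $K$-action on $M\times E$.

\begin{definition}
A map $M\impl\to M'\impl$ is \emph{smooth} if near every point it
lifts to a map of charts which extends to a smooth map of the ambient
slices.
\end{definition}

When the groups $[K_\sigma,K_\sigma]$ act freely, this says only that
the map pulls smooth functions back to smooth functions, a smooth
function being one induced by an invariant smooth function on
$M\times E$.  For a central twist the map $G$ of Proposition
\ref{p;twist} and its inverse are smooth, because both $R$ and
$\varphi_1$ are locally induced by equivariant diffeomorphisms of
$M\times E$.

Fix a face $\sigma$ and put
$$
I=\{\,i\mid\alpha_i^\vee\text{ vanishes on }\sigma\,\},\quad
L=[K_\sigma,K_\sigma],\quad T_L=T\cap L,\quad P=\Phi\inv(\sigma).
$$
The group $L$ is simply connected.  For $i\in I$ the span of $Le_i$ is
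a fundamental representation of $L$.  Let $E_L$ be the sum of these
spans, and let $s_L$ be the analogue of $s$ for $L$.  The vectors
$ks_L(\nu)$, with $k\in L$ and $\nu$ in the chamber of $L$, form a
complex affine cone $C\subseteq E_L$, whose strata are complex
submanifolds \cite[\S6]{gjs}.

Let $M_\sigma$ be the symplectic cross-section over $\sigma$, and let
$\nu\colon M_\sigma\to\mathfrak l^*$ be the moment map for $L$.  By
transversality $\nu$ is a submersion along its zero level $P$.  Choose
a $K_\sigma$-equivariant identification of a neighbourhood of $P$ in
$M_\sigma$ with a neighbourhood of $P\times\{0\}$ in
$P\times\mathfrak l^*$, in which $\nu$ is the second coordinate.

\begin{lemma}\label{l;chart}
A neighbourhood of $P/L$ in $M\impl$ is identified with a
neighbourhood of the zero section of $P\times^LC$.  If $S$ is a small
slice for the $L$-action on $P$, then a neighbourhood of
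$S\times\{0\}$ in $S\times C$ is a chart.  In this chart $T_L$ acts
only on $C$, by scalars on each summand of $E_L$.  The symplectic
forms on the strata are restrictions of a smooth two-form on
$S\times E_L$, which equals $\omega|_S\oplus\omega_E$ along
$S\times\{0\}$.
\end{lemma}

\begin{proof}
Let $\nu(v)$ be minus the moment map for $L$ on $E_L$.  It is
quadratic, and $\nu(ks_L(\nu_0))=k\nu_0$.  Send $(y,v)\in P\times E_L$
to
$$
\Bigl((y,\nu(v)),\;v+\sum_{j\notin I}
(\lambda(\alpha_j^\vee)/\pi)^{1/2}e_j\Bigr)\in M\times E.
$$
Here $\lambda\in\t^*$ agrees with $\Phi(y,\nu(v))$ on the centre of
$\k_\sigma$, and $\lambda(\alpha_i^\vee)=\pi\abs{v_i}^2$ for $i\in I$.
For small $v$ this map is smooth and $L$-equivariant.  It sends
$(y,s_L(\nu_0))$ to $(m,s(\Phi(m)))$ with $m=(y,\nu_0)$, which gives
the first assertion.

Along $S\times\{0\}$ the restriction to $S\times E_L$ is an immersion.
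Suppose that the vector generated by $\eta\in\k$ is tangent to it.
Applying $d\Phi$ shows that $\eta\in\k_\sigma$.  The coefficients of
the $e_j$ with $j\notin I$ are real, so $\eta\in\mathfrak l$.  Since
$S$ is a slice for a locally free action, $\eta=0$.  Hence
$S\times E_L$ lies in a slice for $K$, which meets $Y$ in $S\times C$.
The remaining assertions are read off from the formula.
\end{proof}

We use the word \emph{piece} for the orbifolds
$\Phi\inv(\sigma)/[K_\sigma,K_\sigma]$.  Fix an invariant metric on
$M$.  The product metric on $M\times E$ induces a $T$-invariant norm
on the tangent spaces of the pieces.

\begin{lemma}\label{l;uniform}
There is $\eps_0>0$ such that every two-form on a piece which differs
from the symplectic form by less than $\eps_0$ is nondegenerate.
\end{lemma}

\begin{proof}
Choose an almost complex structure on $S$ compatible with $\omega|_S$.
Its product with the complex structure of $E_L$ preserves the tangent
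spaces of all pieces.  Near $S\times\{0\}$ it is tamed by the ambient
form of Lemma \ref{l;chart}.  Now use the compactness of $M\impl$.
\end{proof}

The same $\eps_0$ serves for all central twists of $M$, since these
are isomorphic to $M$ over small open subsets of $M/K$.

\section{The wall functions}\label{s;walls}

Call a map $F\colon M\impl\to M'\impl$ \emph{admissible} if it is
smooth and $T$-equivariant, takes the piece over each face into the
piece over the same face, and satisfies $\mu_i'\circ F=\mu_i$ in a
neighbourhood of $\mu_i\inv(0)$, for each $i$.  A smooth isomorphism
is admissible.  By Lemma \ref{l;chart} the piece over the open chamber
is dense.

\begin{proposition}\label{p;lift}
An admissible map $F$ lifts to a unique continuous map
$\hat F\colon\Phi\inv(\t^*_+)\to(\Phi')\inv(\t^*_+)$.  For each face
$\sigma$ the restriction of $\hat F$ to $P$ is smooth, and there is a
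unique map $c\colon P\to T_L/Z(L)$ such that
\begin{equation}\label{e;skew}
\hat F(hy)=c(y)\,h\,c(y)\inv\hat F(y)
\qquad\text{for all $h\in L$, $y\in P$.}
\end{equation}
The map $c$ is smooth and $K_\sigma$-invariant.
\end{proposition}

\begin{proof}
Let $f$ be a local lift of $F$ from $S\times C$ to $S'\times C$.  For
$t\in T_L$ the map $t\inv ft$ is another lift.  At a given point it
can take only finitely many values, so it equals $f$ because $T_L$ is
connected.  By averaging we extend $f$ to a smooth $T_L$-equivariant
map on a neighbourhood of $S\times\{0\}$ in $S\times E_L$.  The circle
generated by $\alpha_i^\vee$ rotates $v_i$ and fixes all other
coordinates.  So the $V_i$-component $f_i$ vanishes when $v_i=0$, and
the $S'$-component $f_S$ has no term linear in $v$.  Thus
\begin{equation}\label{e;taylor}
f_S(x,v)=f_0(x)+O(\abs v^2),\qquad
f_i(x,v)=A_i(x)v_i+O(\abs{v_i}\abs v),
\end{equation}
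with $A_i(x)$ complex linear.  Replace $v$ by $\rho v$ and let
$\rho\to0$.  We find that $A=\bigoplus A_i(x)$ maps $C$ into $C$ and
preserves each $\abs{v_i}$ on $C$.

It follows that $A$ induces an endomorphism of the full flag variety
of $L$ which pulls each fundamental line bundle back to itself.  This
endomorphism is finite of degree one, hence an automorphism.  It acts
trivially on the Picard group, so it is given by some
$g\in L^{\mathbb C}$ (Demazure \cite{demazure}).  Therefore each $A_i$
is a scalar multiple of $g$.  As $\abs{gke_i}$ is independent of
$k\in L$ for each $i\in I$, the Cartan decomposition shows that
$g\in L$, and then the scalars have modulus one.  Hence
$$
A\bigl(ks_L(\nu)\bigr)=gkt\,s_L(\nu)
$$
for some $t\in T_L$.  The pair $(g,t)$ is unique up to $Z(L)$ and can
locally be chosen to depend smoothly on $x$.

The point $(k\inv x,\nu)$ of $\Phi\inv(\t^*_+)$ is represented in the
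chart by $(x,ks_L(\nu))$.  For regular $\nu$ write its image under $f$
as $(x',k's_L(\nu))$.  Dividing the second formula of \eqref{e;taylor}
by $\abs{v_i}$ gives $k'e_i=gkte_i+O(\abs v)$ for all $i\in I$.  The
vectors $e_i$ have trivial common stabilizer, so
\begin{equation}\label{e;angle}
k'=gkt+O(\abs v).
\end{equation}
Thus $F$, viewed as a map on the preimage of the open chamber, has the
limit $t\inv k\inv g\inv f_0(x)$ at the point $k\inv x\in P$.  This
holds for every face, so $F$ extends continuously to
$\Phi\inv(\t^*_+)$.  The formula for the limit gives \eqref{e;skew}
with $c=t\inv$.

The element $c(y)$ is unique because $L$ is connected and acts locally
freely.  It does not depend on $k$, and it is $T$-invariant because
$\hat F$ is $T$-equivariant.
\end{proof}

Let $\Delta$ be the moment polytope of $M$ and $q\colon M/K\to\Delta$
the map induced by $\Phi$.  Let $\Delta_i$ be the face of $\Delta$,
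possibly empty, on which $\alpha_i^\vee$ vanishes, and put
$W_i=q\inv(\Delta_i)$.

\begin{definition}
The $i$th \emph{wall function} of $F$ is
$u_i(F)=c^{\alpha_i}\colon W_i\to S^1$.
\end{definition}

The $u_i(F)$ with $i\in I$ together determine $c$ on $P$.  The number
$u_i(F)(y)$ is characterized by \eqref{e;skew} for $h$ in the copy of
$\SU(2)$ belonging to $\alpha_i$.  This is a closed condition with a
unique solution in the compact group $S^1$.  Hence $u_i(F)$ is
continuous on $W_i$, and it depends continuously on $\hat F$ for the
uniform topologies.  Equation \eqref{e;skew} also shows that $F$
induces a map $M/K\to M'/K$, again denoted by $F$, and that
\begin{equation}\label{e;cocycle}
u_i(F\circ G)=(u_i(F)\circ G)\cdot u_i(G).
\end{equation}
If $\zeta\colon M\impl\to\t$ is smooth and $T$-invariant, the
\emph{rotation} $x\mapsto\exp\zeta(x)\cdot x$ has wall functions
$\exp(2\pi\sqrt{-1}\,\alpha_i(\zeta))$.

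\begin{lemma}\label{l;extend}
Every continuous map $W_i\to S^1$ is a uniform limit of restrictions
of smooth $K$-invariant maps $M\to S^1$.
\end{lemma}

\begin{proof}
By Kirwan's theorems $\Delta$ is convex and the fibres of $q$, which
are the symplectic quotients, are connected; see \cite{lmtw}.  By a
theorem of Li \cite{li} the inclusion of each fibre into $M/K$ induces
an isomorphism of fundamental groups.  Since $q$ is proper, it follows
that $q_*\Z=\Z$ and that $R^1q_*\Z$ is the constant sheaf with stalk
$H^1(M/K,\Z)$.  If $W_i$ is nonempty, the Leray spectral sequence over
the convex set $\Delta_i$ now shows that
$H^1(M/K,\Z)\to H^1(W_i,\Z)$ is an isomorphism.  So the given map
extends to $M/K$ up to homotopy, and therefore extends.  Approximate
the extension by a smooth complex function on $M$, average over $K$,
and divide by the absolute value.
\end{proof}

\begin{proposition}\label{p;kill}
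Let $F\colon M\impl\to M'\impl$ be a smooth isomorphism and let
$\delta>0$.  There exist a central twist $M_\theta$ and a smooth
isomorphism $(M_\theta)\impl\to M'\impl$ all of whose wall functions
are within $\delta$ of $1$.
\end{proposition}

\begin{proof}
Fix $j$.  By Lemma \ref{l;extend} there is an invariant smooth map
$\theta_j\colon M\to\R/\Z$ such that $w=\exp(2\pi\sqrt{-1}\,\theta_j)$
is within $\delta$ of $u_j(F)$ on $W_j$.  Let
$G=R\circ\varphi_1\inv$ be the isomorphism of Proposition
\ref{p;twist} for the pair $(\theta_j,\exp\xi_j)$.  On each level of
$\Phi$ the map $\hat\varphi_1$ is part of a $K$-equivariant flow, so
its wall functions are $1$.  The map $R$ is locally the rotation by
$-\theta_j\xi_j$.  Both maps preserve $w$.  Hence $u_j(G)=w\inv$ and
$u_i(G)=1$ for $i\ne j$.  By \eqref{e;cocycle},
$$
u_j(F\circ G)=(u_j(F)\,w\inv)\circ G,\qquad
u_i(F\circ G)=u_i(F)\circ G\quad\text{for $i\ne j$}.
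$$
So the $j$th wall function is now within $\delta$ of $1$, and the
distance of the others from $1$ has not increased.  Carry this out for
$j=1,\dots,r$ in turn.
\end{proof}

\section{Straightening}\label{s;straight}

An admissible map $F$ is \emph{standard} at $m\in\Phi\inv(\t^*_+)$ if
there is a smooth $K$-equivariant map from an invariant neighbourhood
of $m$ to $M'$ which agrees with $\hat F$ on $\Phi\inv(\t^*_+)$.  This
is an open condition, and it holds automatically over the open
chamber.  By the cross-section theorem, at a point of $P$ it means
that $\hat F$ is induced by a smooth $K_\sigma$-equivariant map of the
form
\begin{equation}\label{e;standard}
(y,\nu)\longmapsto(\phi(y,\nu),\nu).
\end{equation}
In particular $c=1$ at such a point.

Define the \emph{defect} of $F$ by
$$
D(F)=\sup\,\abs{F^*\omega'-\omega}+\max_i\,\sup\,\abs{u_i(F)-1},
$$
where the first supremum is taken over all pieces.  Homotopies of
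admissible maps are understood to be $T$-equivariant and to respect
the faces.

\begin{proposition}\label{p;straight}
There is a constant $B\ge1$, depending only on $M$ and valid for all
its central twists, with the following property.  Let $F$ be
admissible with $D(F)<\delta\le1/2$.  Suppose that $F$ is standard
over all faces $\tau<\sigma$.  Then $F$ is homotopic to an admissible
map $F_2$ which is standard over $\sigma$ and satisfies
$D(F_2)<B\delta$.  Moreover, $F_2=F$ outside a compact subset of the
union of the pieces over the faces $\tau\ge\sigma$.
\end{proposition}

\begin{proof}
The set $P_0$ of points of $P$ at which $F$ is not standard is closed
in $\Phi\inv(\bar\sigma)$, hence compact.  Choose a compactly
supported $K_\sigma$-invariant smooth function
$\chi\colon P\to[0,1]$ which equals $1$ near $P_0$.  Choose a smooth
function $\beta\colon\R\to[0,1]$ which equals $1$ near $0$ and
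vanishes on $[1,\infty)$.  Put
$\beta_\eps(v)=\beta(\abs v^2/\eps^2)$.  We work in $P\times^LC$, and
all changes will take place in the compact set where
$y\in\operatorname{supp}\chi$ and $\abs v\le\eps$.

\emph{Step} 1.  Since the wall functions are within $\delta$ of $1$,
we can write $c=\exp\gamma$.  Here
$\gamma\colon P\to\operatorname{Lie}T_L$ is smooth and
$K_\sigma$-invariant, vanishes off $P_0$, and is bounded by a constant
times $\delta$.  Let $\mathcal R$ be the rotation by
$\zeta=-\beta_\eps\gamma$ and put $F_1=F\circ\mathcal R$.  This map is
admissible and is standard on $P\setminus P_0$.  By \eqref{e;cocycle}
its function $c$ is identically $1$ on $P$, and all its wall functions
are within a constant times $\delta$ of $1$.

An element $\eta\in\operatorname{Lie}T_L$ generates a vector field of
length $O(\abs\eta\abs v)$.  So the derivative of $\mathcal R$ at any
point differs from that of a fixed element of $T$ by
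$$
O(\abs v\abs{d\zeta})=O(\abs\gamma)+O(\eps\abs{d\gamma}).
$$
The norm and $\omega$ are $T$-invariant, and
$$
F_1^*\omega'-\omega
=\mathcal R^*(F^*\omega'-\omega)+(\mathcal R^*\omega-\omega).
$$
Hence $D(F_1)<B\delta/2$ for all small $\eps$, with a constant $B$
that depends only on the local geometry of $M$.

\emph{Step} 2.  For $0<\rho\le1$ let $d_\rho[y,v]=[y,\rho v]$, and put
$F^\rho=d_\rho\inv F_1d_\rho$ near the zero section.  If $(f_S,f_E)$
is a lift of $F_1$ to a chart, then $F^\rho$ lifts to
$$
f^\rho(x,v)=\bigl(f_S(x,\rho v),\;\rho\inv f_E(x,\rho v)\bigr).
$$
This is smooth in $(\rho,x,v)$ up to and including $\rho=0$.  It maps
into $S'\times C$ and preserves each $\abs{v_i}$.  Because $c=1$, the
formula for the limit in the proof of Proposition \ref{p;lift} gives
$F^0[y,v]=[\hat F_1(y),v]$, where $\hat F_1|_P$ is
$K_\sigma$-equivariant.  So $F^0$ is of the form \eqref{e;standard}.
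Define
$$
F_2[y,v]=F^{\rho(y,v)}[y,v],\qquad
\rho(y,v)=1-\chi(y)\beta_\eps(v),
$$
and let $F_2=F_1$ elsewhere.  For small $\eps$ this map is admissible.

It is standard at every point of $P$.  Near $P_0$ it equals $F^0$.
Near any other point of $P$ the map $F_1$ has the form
\eqref{e;standard}, and then $F_2$ is induced by the smooth
equivariant map
$$
(y,\nu)\longmapsto\bigl(\phi(y,(1-\chi(y))^2\nu),\;\nu\bigr).
$$

By \eqref{e;taylor} all the maps $f^\rho$ have the same one-jet along
$S\times\{0\}$.  So, uniformly in $\rho$, the derivative of
$f^\rho-f^1$ is $O(\abs v)$ and $\partial f^\rho/\partial\rho$ is
$O(\abs v^2)$.  Since $d\rho=O(1/\eps)$ and $\abs v\le\eps$ wherever
$F_2\ne F_1$, the lifts of $F_2$ and $F_1$ are at $C^1$-distance
$O(\eps)$.  By Lemma \ref{l;chart} it follows that
$F_2^*\omega'-F_1^*\omega'$ tends to $0$ uniformly with $\eps$.  The
estimate \eqref{e;angle} holds uniformly for all $f^\rho$, with the
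same $g$ and $t$.  Hence $\hat F_2\to\hat F_1$ uniformly, and the wall
functions converge uniformly too.  Keeping $F_1$ fixed and taking a
new, sufficiently small $\eps$ in this step, we obtain
$D(F_2)<B\delta$.

In both steps a homotopy is obtained by multiplying $\beta_\eps$ by a
parameter in $[0,1]$.
\end{proof}

\section{Reconstruction}\label{s;proof}

\begin{proof}[Proof of Theorem \ref{t;main}]
One implication is Proposition \ref{p;twist}.  For the other, suppose
that there is a smooth isomorphism $M\impl\to M'\impl$.  By
Proposition \ref{p;kill}, after replacing $M$ by a central twist we
may assume that there is a smooth isomorphism $F$ whose defect is as
small as we wish.  Apply Proposition \ref{p;straight} to the faces in
order of increasing dimension.  The constants $B$ and $\eps_0$ do not
depend on the twist.  So we obtain an admissible map $F'$, homotopic
to $F$, which is standard everywhere and satisfies $D(F')<\eps_0$.
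The formula
$$
\Psi(km)=k\hat F'(m),\qquad k\in K,\quad m\in\Phi\inv(\t^*_+),
$$
then defines a smooth equivariant map $\Psi\colon M\to M'$.

We claim that $\omega_t=(1-t)\omega+t\Psi^*\omega'$ is nondegenerate
for $0\le t\le1$.  This form is closed and invariant, with moment map
$\Phi_t=(1-t)\Phi+t\,\Phi'\circ\Psi$.  It suffices to check the claim
at a point $m\in P=\Phi\inv(\sigma)$, where
$$
T_mM=\k_\sigma^\perp\cdot m\oplus T_mM_\sigma .
$$
Near $m$ the map $\Psi$ takes $M_\sigma$ into $M'_\sigma$, so $\Phi_t$
takes $M_\sigma$ into $\k_\sigma^*$.  Hence the two summands are
$\omega_t$-orthogonal.  On the first summand $\omega_t$ is the form of
the coadjoint orbit through $\Phi_t(m)$.  This point lies in the
convex set $\sigma$, so the form is nondegenerate.

On $M_\sigma$ the moment map of $\omega_t$ for the action of $L$ is
$\nu$, by \eqref{e;standard}.  A null vector of $\omega_t$ in
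$T_mM_\sigma$ is therefore tangent to $P$.  The form induced on $P/L$
is $(1-t)\omega+t(F')^*\omega'$, which is nondegenerate by Lemma
\ref{l;uniform}.  So the null vector is generated by some
$\eta\in\mathfrak l$.  Then $d\nu^\eta$ vanishes at $m$, and $\eta=0$
because $\nu$ is a submersion.  This proves the claim.  In particular
$\Psi$ is an orientation-preserving local diffeomorphism, hence a
covering.

Let $M^\circ$ be the set where $\Phi$ is a regular element of $\k^*$.
By transversality its complement is a finite union of submanifolds of
codimension at least $3$.  So the restriction map
$H^2(M,\R)\to H^2(M^\circ,\R)$ is injective.  We have
$M^\circ=K\times^T\Phi\inv((\t^*_+)^\circ)$, and $F$ induces a
symplectomorphism $M^\circ\to(M')^\circ$.  This symplectomorphism is
homotopic to $\Psi|_{M^\circ}$, because $F$ is homotopic to $F'$.
Therefore $[\Psi^*\omega']=[\omega]$, and $M$ and $M'$ have the same
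volume.  It follows that $\Psi$ has degree one and is a
diffeomorphism.

The equivariant Moser theorem, applied to the path $\omega_t$, now
yields an equivariant symplectomorphism $M\to M'$.  It intertwines the
moment maps since $K$ is semisimple.
\end{proof}

It remains to see that a central twist of a transversal manifold can
be a new manifold.

\begin{example}
Let $K=\SU(2)$ and let $Q\subseteq\mathbb P^4$ be the quadric
$\det X=w^2$, where $X$ is a $2\times2$-matrix.  It is a Hamiltonian
$K\times K$-manifold.  The zero level of the moment map for the left
action is $K\subseteq\operatorname{\mathbf{SL}}(2,\mathbb C)$, on
which the action is free.

Let $\mathcal P$ be the principal $K$-bundle on $\R^6/\Z^6$ which is
pulled back from the bundle with $c_2=1$ on the torus of the first
four coordinates.  Form $M=\mathcal P\times^KQ$ using the right
action.  Give $M$ the coupling form plus a large multiple of a
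symplectic form on the base.  The left action makes $M$ a transversal
Hamiltonian $K$-manifold whose zero level is the bundle $\mathcal P$.
Take $\theta=x_5$.  The zero level of $M_\theta$ is the bundle
$\mathcal P'$ obtained from $\mathcal P$ by inserting the holonomy
$-1$ along the fifth circle.

Restrict both bundles to the torus of the first five coordinates, with
its translation-invariant spin structure.  The coupled Dirac operator
is real and skew-adjoint, so the parity of the dimension of its kernel
is an invariant of the bundle \cite{as}.  (This is the invariant used
by Witten in \cite{witten}.)  For a product connection, harmonic
spinors are covariantly constant along the fifth circle.  The parity
is therefore that of the four-dimensional index for $\mathcal P$,
namely odd, whereas for $\mathcal P'$ the kernel is zero.  Thus
$\mathcal P'\not\cong\mathcal P$.

An isomorphism $M\cong M_\theta$ would give a diffeomorphism $f$ of
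$\R^6/\Z^6$ with $f^*\mathcal P\cong\mathcal P'$.  Both bundles have
$c_2=[dx_1\wedge\dots\wedge dx_4]$.  So $f$ is homotopic to a linear
map which covers a map of degree one of the four-torus, whence
$f^*\mathcal P\cong\mathcal P$.  This is a contradiction.  Therefore
$M$ and $M_\theta$ are not isomorphic, although their implosions are
smoothly isomorphic.
\end{example}

\end{document}
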